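# The involution on stable pseudoisotopies: odd torsion and nontrivial fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bustamante, Farrell and Jiang computed the ranks of the eigenspaces of the canonical involution on $\pi_*\mathscr P(M)$ for simply connected $M$. For such $M$ we determine the eigenspaces over $\mathbb Z[\frac12]$, including all odd torsion. We also determine them rationally for every compact manifold, orientable or not, whose fundamental group satisfies the rationalized Farrell–Jones conjecture. Both results rest on a description of the involution on relative $A$-theory that holds for every fundamental group and at every odd prime.

## 1. Introduction

Let $M$ be a compact connected smooth manifold, possibly with boundary. Put $\Gamma=\pi_1M$ and $B=B\Gamma$, and let $w\colon\Gamma\to\{\pm1\}$ be the orientation character. Reflecting the interval gives an involution $\iota$ of the pseudoisotopy space $P(M)$. The maps $(-1)^{\dim M}\iota_*$ are compatible with stabilization. They define an involution $\iota^S$ on the homotopy groups of the stable pseudoisotopy space $\mathscr P(M)$. Superscripts $\pm$ denote eigenspaces.

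The group $O(2)$ acts on the free loop space $LX$. Put $\mathbb T=SO(2)$, and let $T$ denote loop reversal on $LX$ and on $LX_{h\mathbb T}$.

### Previous results

For simply connected $M$, Bustamante, Farrell and Jiang [BFJ, Theorem 1.1] proved
$$\begin{aligned}\dim(\pi_i\mathscr P(M)\otimes\mathbb Q)^+&=\delta_i+\dim H^{\mathbb T}_{i+1}(LM,*;\mathbb Q)^+,\\ \dim(\pi_i\mathscr P(M)\otimes\mathbb Q)^-&=\dim H^{\mathbb T}_{i+1}(LM,*;\mathbb Q)^--\dim H_{i+2}(M;\mathbb Q).\end{aligned}\tag{1}$$
Here $\delta_i=1$ if $i\equiv3\pmod4$, and $\delta_i=0$ otherwise. The other closest results known to me are the following.

- Muñoz-Echániz [ME] compares the geometric and algebraic involutions away from $2$ for stably parallelizable manifolds. He computes them in the suspension case needed for spaces of long knots.
- Lobo Fernandes and Muñoz-Echániz [LM] identify the untwisted involution on the rational relative $A$-theory of a $2$-connected map in terms of loop reversal. They treat the manifolds $S^1\times N$ with $N$ simply connected and spin.
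- Farrell and Hsiang [FH] treat discs and certain aspherical manifolds rationally. Jahren [Ja] treats the rational $K$-theory of finite group rings.
- Høgenhaven [Hø] and Dotto–Moi–Patchkoria [DMP] compute real topological cyclic homology of spherical group rings. Determining the involution on pseudoisotopies is the long-term goal stated in [Hø].

Without the involution, the groups in Theorem A below are described in [BCCGHM], [Ro] and [BM].

### New results

The circle transfer $\operatorname{trf}\colon\Sigma\Sigma^\infty_+LX_{h\mathbb T}\to\Sigma^\infty_+LX$ is equivariant for loop reversal, provided the suspension coordinate is also reflected. (That coordinate is the adjoint representation of $O(2)$.) Call this involution $\rho$. Thus $\rho\simeq-\Sigma T$ on the source and $\rho=T$ on the target. It induces involutions $\rho$ on
$$\Phi(M)=\operatorname{fib}\Big(\Sigma\Sigma^\infty(LM_{h\mathbb T}/B\mathbb T)\xrightarrow{\operatorname{ev}\circ\operatorname{trf}}\Sigma^\infty M\Big),\qquad \Sigma\mathbb{CP}^\infty_{-1}=\operatorname{fib}\big(\Sigma\Sigma^\infty_+B\mathbb T\xrightarrow{\operatorname{trf}}\mathbb S\big).$$

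**Theorem A.** *Let $M$ be simply connected and $i\ge0$.*

1. *There is an isomorphism*
$$\pi_i\mathscr P(M)[\tfrac12]\cong\pi_i\mathscr P(*)[\tfrac12]\oplus\pi_{i+2}\Phi(M)[\tfrac12]$$
*carrying $\iota^S$ to $\iota^S\oplus(-\rho)$. In particular,*
$$\pi_i\mathscr P(M)[\tfrac12]^+\cong\pi_i\mathscr P(*)[\tfrac12]^+\oplus\pi^s_{i+1}\big(LM_{hO(2)}/BO(2)\big)[\tfrac12].$$
2. *Put $\epsilon=(-1)^{\lfloor i/2\rfloor}$. The $\epsilon$-eigenspace of $\iota^S$ on $\pi_i\mathscr P(*)[\frac12]$ is isomorphic to the $\epsilon$-eigenspace of $-\rho$ on $\pi_{i+2}(\Sigma\mathbb{CP}^\infty_{-1})[\frac12]$.*

The module $\pi_i\mathscr P(*)[\frac12]$ is finitely generated and is described in [BM]. So part 2 determines the other eigenspace as well.

Next let $\Gamma$ be arbitrary. We say that $\Gamma$ satisfies **(FJ)** if the rationalized Farrell–Jones assembly map
$$\bigoplus_{(C)}\ \bigoplus_{t\ge-1}H_{n-t}(Z_\Gamma C;\mathbb Q)\otimes_{\mathbb Q[N_\Gamma C/Z_\Gamma C]}\Theta_C\big(K_t(\mathbb ZC)\otimes\mathbb Q\big)\longrightarrow K_n(\mathbb Z\Gamma)\otimes\mathbb Q\tag{2}$$
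is an isomorphism for all $n$. Here $(C)$ runs over conjugacy classes of finite cyclic subgroups, with centralizer $Z_\Gamma C$ and normalizer $N_\Gamma C$. The idempotent $\Theta_C$ of the rational Burnside ring has mark $1$ at $C$ and mark $0$ at proper subgroups. Condition (FJ) is known for hyperbolic, CAT(0), virtually solvable, arithmetic and $3$-manifold groups, among others; see [LRRV, §1].

Let $W_n$ be the sum of the terms of (2) with $t\ne0$. Write $w(C)$ for the value of $w$ on a generator of $C$. Give $W_n$ the involution that acts on the term $(C,t)$ by
$$w(C)\quad\text{if }t\ge1,\qquad\qquad -w(C)\,(1\otimes\operatorname{inv}_*)\quad\text{if }t=-1,\tag{3}$$
where $\operatorname{inv}\colon C\to C$ is inversion.

Put $\mathcal H_n=H_n^{\mathbb T}(LB,LM;\mathbb Q)$, formed using the classifying map $M\to B$. Give it the involution $T_w$ that equals $w(\gamma)T$ on the component of a loop $\gamma$. Define
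$$e\colon\mathcal H_n\xrightarrow{\operatorname{trf}}H_{n+1}(LB,LM;\mathbb Q)\longrightarrow H_{n+1}(B,M;\mathbb Q).$$
The second map is evaluation on the components with $w=1$, and zero on the others.

**Theorem B.** *Suppose that $\Gamma$ satisfies (FJ). Then $e$ is onto, $eT_w=-e$, and for all $i\ge0$ there is an exact sequence compatible with the involutions*
$$0\to\ker\big(e\colon\mathcal H_{i+2}\to H_{i+3}(B,M;\mathbb Q)\big)\to\pi_i\mathscr P(M)\otimes\mathbb Q\to W_{i+2}\to0.$$
*Consequently*
$$\begin{aligned}(\pi_i\mathscr P(M)\otimes\mathbb Q)^+&\cong W_{i+2}^+\oplus\mathcal H_{i+2}^+,\\(\pi_i\mathscr P(M)\otimes\mathbb Q)^-&\cong W_{i+2}^-\oplus\ker\big(\mathcal H^-_{i+2}\twoheadrightarrow H_{i+3}(B,M;\mathbb Q)\big).\end{aligned}$$

For torsion-free $\Gamma$ we have $W_n^-=0$ and $W_n^+=\bigoplus_{j\ge1}H_{n-4j-1}(\Gamma;\mathbb Q)$. Formula (1) is the case $\Gamma=1$.

Both theorems rest on a result with no hypothesis on $\Gamma$. Put $\mathcal L(X)=\Sigma^\infty_+LX$, and let $\Delta_p\gamma(z)=\gamma(z^p)$. For an odd prime $p$ define the homotopy pullback
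$$E_p(X)=\lim\Big(\Sigma\mathcal L(X)_{h\mathbb T}\xrightarrow{\operatorname{trf}}\mathcal L(X)\xleftarrow{1-\Delta_p}\mathcal L(X)\Big),$$
and put $E_0(X)=\Sigma\mathcal L(X)_{h\mathbb T}$. For $X$ over $B$, these spectra split into two summands according to the value of $w$ on loops. This uses that $p$ is odd. Let $\rho_w$ be $\rho$ on the summand $w=1$ and $-\rho$ on the summand $w=-1$. Define $\rho_w$ on $\mathcal L(X)$ in the same way.

Write $Y_p$ for the $p$-completion of a spectrum $Y$, and $Y_0$ for its rationalization. For a functor $F$ write $F^{\rm rel}(X)=\operatorname{fib}(F(X)\to F(B))$. Let $\tau_w$ be the $w$-twisted duality involution on $A$-theory, and let $\operatorname{Wh}$ be the smooth Whitehead spectrum. Both are recalled in §2.

**Theorem C.** *Let $\Gamma$ and $w$ be arbitrary.*

1. *There is an isomorphism $\pi_i\mathscr P(M)[\frac12]\cong\pi_{i+2}\operatorname{Wh}(M)[\frac12]$ carrying $\iota^S$ to $-\tau_w$. Hence, away from $2$, the eigenspaces depend only on the homotopy type of $(M,w)$.*
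2. *Let $p$ be $0$ or an odd prime. For pointed $2$-connected maps $X\to B$ there is a natural equivalence*
$$\psi\colon A^{\rm rel}(X)_p\xrightarrow{\ \simeq\ }E_p^{\rm rel}(X)_p\qquad\text{with}\qquad\psi\,\tau_w\simeq\rho_w\,\psi .$$

On homotopy groups, the case $p=0$, $w=1$ of part 2 is in [LM]. I make no claim at the prime $2$, and equivariance is asserted only up to homotopy.

We do not prove that the cyclotomic trace is equivariant. Instead we average it, which makes it equivariant, and check on Goodwillie derivatives that the average is still an equivalence. Testing a trace map on derivatives is Goodwillie's strategy; compare [BCCGHM].

## 2. Duality and traces

Let $\operatorname{Perf}(X)$ be the $\infty$-category of compact parametrized spectra on $X$, and let $A(X)=K(\operatorname{Perf}(X))$. This agrees with Waldhausen's functor in positive degrees. For connected pointed $X$ we write $X=BG$ with $G$ a simplicial group, so that $A(X)=K(\mathbb S[G])$. Linearization $A(X)\to K(\mathbb Z[G])$ is a rational equivalence.

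The map $x\mapsto x_!\mathbb S$ induces the unit $\eta\colon\Sigma^\infty_+X\to A(X)$, with cofibre $\operatorname{Wh}(X)$. Its composite with the Dennis trace $\operatorname{tr}\colon A(X)\to\mathcal L(X)$ is the inclusion of constant loops. In particular $\eta$ is split injective.

The category $\operatorname{Perf}(X)$ is the colimit over $X$ of $\operatorname{Perf}(*)$, in idempotent complete stable $\infty$-categories. So Spanier–Whitehead duality induces a duality $D$ on it, natural in $X$. For $X=BG$ this is $\operatorname{Hom}_{\mathbb S[G]}(-,\mathbb S[G])$, with sides exchanged by $g\mapsto g^{-1}$. Together with $K(\mathcal A)\simeq K(\mathcal A^{\rm op})$, it gives Vogell's involution $\tau$ [Vo].

For a stable spherical fibration $\xi$, put $\tau_\xi=(\xi\otimes-)\circ\tau$. Then $\tau_\xi^2\simeq1$, because $D(\xi\otimes Y)\simeq\xi^{-1}\otimes DY$. Let $\lambda$ be the line bundle on $B$ with holonomy $w$, and put $\tau_w=\tau_{S^{\lambda-1}}$. This is natural for spaces over $B$.

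**Lemma 2.1.** *After inverting $2$, $\tau_w\eta\simeq\eta$ as natural transformations on spaces over $B$.*

*Proof.* The functor $\Sigma^\infty_+$ is left Kan extended from the points of $B$. So such transformations correspond to maps $\Sigma^\infty_+B\to A(*)[\frac12]$. The two maps in question are $b\mapsto[S^{\lambda_b-1}]$ and the constant map at $[\mathbb S]$. Both factor through $\Sigma^\infty_+BO(1)[\frac12]\simeq\mathbb S[\frac12]$, where they agree. ∎

**Lemma 2.2.** *For connected $X$ over $B$ and any field $k$, we have $\operatorname{tr}\circ\tau_w=\rho_w\circ\operatorname{tr}$ on the spectrum homology $H_*(A(X);k)$.*

*Proof.* Reading the cyclic nerve backwards gives a natural equivalence $THH(\mathcal A^{\rm op})\simeq THH(\mathcal A)$. Natural transformations $K\to THH$ are classified up to homotopy by the image of $[\mathbb S]$ in $\pi_0THH(\mathbb S)=\mathbb Z$ [BGT, §10]. Hence the composite
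$$K(\mathcal A)\simeq K(\mathcal A^{\rm op})\xrightarrow{\operatorname{tr}}THH(\mathcal A^{\rm op})\simeq THH(\mathcal A)$$
is homotopic to $\operatorname{tr}$.

The duality $D$ fixes the generator $\mathbb S[G]$ and acts on its endomorphisms by $g\mapsto g^{-1}$. So $\operatorname{tr}$ carries $\tau$ to the self-map
$$r\big[(g_0,\dots,g_m),(t_0,\dots,t_m)\big]=\big[(g_0^{-1},g_m^{-1},\dots,g_1^{-1}),(t_m,\dots,t_0)\big]$$
of the cyclic nerve $|N^{\rm cy}G|$. This is the usual dihedral involution [Lo], and $r(zx)=\bar z\,r(x)$ for $z\in\mathbb T$.

The map $r$ covers a self-map of $BG$. That self-map lifts to a $G$-map $EG\to EG$, namely reversal of homogeneous coordinates, so it is homotopic to the identity. The equivalence $|N^{\rm cy}G|\to LBG$ is adjoint to $\mathbb T\times|N^{\rm cy}G|\to|N^{\rm cy}G|\to BG$. Therefore it carries $r$ to $T$ up to homotopy. This proves the case $w=1$.

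In general, the composite $A(X)\to H\mathbb Z\wedge\mathcal L(X)=HH(\mathbb Z[G])$ factors through the Dennis trace of $\mathbb Z[G]$. Tensoring with $S^{\lambda-1}$ linearizes to base change along the ring automorphism $g\mapsto w(g)g$. This automorphism multiplies $(g_0,\dots,g_m)$ by $w(g_0\cdots g_m)$, which is the sign in the definition of $\rho_w$. ∎

We use two standard theorems, neither of which involves an involution. Let $X=BG\to B$ be $2$-connected.

**(T$_p$)** For a prime $p$, the cyclotomic trace is a $p$-adic equivalence on the relative terms of $\mathbb S[G]\to\mathbb S[\Gamma]$ and of $\mathbb S[G]\to\mathbb Z\Gamma$ [Du]. There is a natural equivalence $TC(\mathbb S[G])_p\simeq E_p(X)_p$. Under it, the map $TC\to THH$ is the projection $\kappa\colon E_p\to\mathcal L$ to the right-hand corner of the pullback [BHM, §5], [NS, §IV.3].

**(T$_0$)** The Dennis trace lifts naturally to
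$$\operatorname{ch}\colon A(X)_0\to HC^-(\mathbb Q[G])=(\mathcal L(X)_0)^{h\mathbb T}.$$
Both $\operatorname{ch}$ and the norm $E_0(X)_0\to(\mathcal L(X)_0)^{h\mathbb T}$ are equivalences on relative terms [G1, G2]. For $p=0$ we put $\kappa=\operatorname{trf}$.

In both cases we obtain a natural equivalence
$$\phi\colon A^{\rm rel}(X)_p\to E_p^{\rm rel}(X)_p,\qquad\kappa\phi\simeq\operatorname{tr}.\tag{4}$$
Also $\kappa\rho_w\simeq\rho_w\kappa$, by construction.

## 3. Proof of Theorem C(1)

Waldhausen's theorem [Wa, WJR] gives an exact sequence
$$0\to\pi^s_{i+2}(M_+)\xrightarrow{\eta}\pi_{i+2}A(M)\xrightarrow{\beta}\pi_i\mathscr P(M)\to0.$$

**Lemma 3.1.** *There is a stable spherical fibration $\xi$ of rank $0$ on $M$, with $w_1(\xi)=w$, such that $\iota^S\beta=-\beta\tau_\xi$.*

*Proof.* For orientable $M$ this is Vogell's theorem in the form [BFJ, Lemma 3.3(2)], with the tangent fibration normalized to rank $0$. We deduce the general case using the manifold model of [Wa, Vo], reviewed in [BFJ, §3]. After crossing with an interval $J$, we may assume that $\dim M$ is even.

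Let $M'=M\times J^{2b}$ have dimension $2m$. Consider partitions of $M'\times I$ into a lower part $M_0$ and an upper part. Let $\mathcal Z_a(M')$ be the plus construction on the component of Waldhausen's category of partitions in which both parts have $a$ trivial $m$-handles. Turning partitions upside down gives a self-map $f$ of $\mathcal Z_a(M')$. Sending a partition to the retractive space $M_0$ gives a map $\chi\colon\mathcal Z_a(M')\to\Omega^\infty A(M)$. Every element of $\pi_{i+2}A(M)$ has the form $\chi z$ for large $a$ and $b$.

The map $\beta$ is the boundary map of Waldhausen's fibration of partition spaces, followed by the isomorphism $\pi_{i+1}H\cong\pi_iP$ for the $h$-cobordism space $H$. The flip acts on this fibration, and on $\pi_{i+1}H$ it corresponds to $-\iota_*$ [Vo, Proposition 2.2]. No orientation enters these constructions. They give
$$\beta\chi fz=-\iota^S\beta\chi z.$$
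It therefore suffices to prove $\chi fz=\tau_\xi\chi z$. For orientable manifolds this is Vogell's duality theorem [Vo, Corollary 2.10].

The manifold $N=D(\lambda)\times J$ is orientable, even-dimensional and homotopy equivalent to $M$. So for $N$ we have $\chi f=\tau_\zeta\chi$ on homotopy groups, with $\zeta$ orientable of rank $0$.

The lower stabilization $\sigma_l$ replaces $M_0$ by the union of a bottom collar and $M_0\times J'$, where $J'\subset J$ is a smaller concentric interval. The upper stabilization $\sigma_u$ does the same to the upper part. Both constructions are invariant under reflection of $J$. Hence they make sense for the interval bundle $D(\lambda)$, giving maps $\sigma_l^\lambda$ and $\sigma_u^\lambda$. The flip exchanges lower and upper stabilization up to homotopy.

As a retractive space, the lower part of $\sigma_l^\lambda$ is naturally equivalent to $M_0$. The lower part of $\sigma_u^\lambda$ is naturally equivalent to
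$$D(\lambda)|_{M_0}\cup S(\lambda)|_{M'\times I}.$$
This is the fibrewise join of $S(\lambda)$ and $M_0$, which is the fibrewise smash product $S^\lambda\wedge M_0$.

Put $s=\sigma_u\sigma_l^\lambda$ and $s'=\sigma_l\sigma_u^\lambda$. Suspension acts by $-1$ on $K$-theory, so on homotopy groups
$$fs=s'f,\qquad\chi s=-\chi,\qquad\chi s'=-S^{\lambda-1}\otimes\chi.$$
Therefore
$$S^{\lambda-1}\otimes\chi fz=-\chi fsz=-\tau_\zeta\chi sz=\tau_\zeta\chi z.$$
Take $\xi=S^{1-\lambda}\otimes\zeta$. ∎

The next lemma refines the rational statement [BFJ, Lemma 3.2], whose proof is credited there to Moi.

**Lemma 3.2.** *Let $\theta$ be an orientable stable spherical fibration of rank $0$ on $M=BG$. Then $c=1+(\theta\otimes-)$ is an equivalence on $A(M)[\frac12]$. Rationally it is multiplication by $2$.*

*Proof.* The map $c$ is induced by the exact functor $(\mathbb S\oplus\theta)\otimes-$. By the Thom isomorphism, its base change to $\mathbb Z$ is the doubling functor, as a $\mathbb Z$-linear functor. It therefore induces multiplication by $2$ on
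$$K(\mathbb Z[G]),\qquad K(\mathbb Z\Gamma),\qquad TC(\mathbb Z\Gamma),\qquad HH(\mathbb Z[G])=H\mathbb Z\wedge THH(\mathbb S[G]).$$
The first of these gives the rational claim.

Let $p$ be odd. By the last of these, the functor induces an equivalence on $THH(\mathbb S[G])_p$, and hence on $TC(\mathbb S[G])_p$. By (T$_p$), the spectrum $A(M)_p$ is the pullback of
$$TC(\mathbb S[G])_p\to TC(\mathbb Z\Gamma)_p\leftarrow K(\mathbb Z\Gamma)_p.$$
So $c$ is a $p$-adic equivalence. Its cofibre thus vanishes rationally and modulo every odd prime, hence after inverting $2$. ∎

Now invert $2$ and write $\xi=\theta\otimes S^{\lambda-1}$. Then $c=1+\tau_\xi\tau_w$, so $c\tau_w=\tau_\xi c$.

By Lemmas 2.1 and 3.1, both involutions preserve $\ker\beta=\operatorname{im}\eta$, and so does $c$. This kernel is a finitely generated $\mathbb Z[\frac12]$-module. On it $c$ is injective, and equals $2$ modulo the finite torsion submodule. Hence $c$ is bijective on $\ker\beta$.

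It follows that $\beta c$ is onto, has kernel $\operatorname{im}\eta$, and satisfies $\iota^S\beta c=-\beta c\,\tau_w$. This proves Theorem C(1). ∎

## 4. Proof of Theorem C(2)

With $\phi$ as in (4), define
$$\psi=\tfrac12(\phi+\rho_w\phi\,\tau_w).$$
This is natural, and $\psi\tau_w\simeq\rho_w\psi$. We must show that it is an equivalence.

Let $k=\mathbb F_p$, or $k=\mathbb Q$ if $p=0$. Let $\mathcal D$ be the $\infty$-category of pointed spaces over $B$, and let $\mathcal C\subset\mathcal D$ be the full subcategory of $2$-connected maps. Put
$$F=Hk\wedge E_p^{\rm rel}\colon\mathcal D\to\mathrm{Sp}.$$
Then $\psi\phi^{-1}$ induces an endomorphism $u$ of $F|_{\mathcal C}$. All the spectra are bounded below, so it suffices to show that $u$ is an equivalence.

Put $X_{n,q}=B\vee\bigvee_{1}^nS^{q+1}$. Let $\operatorname{cr}_{n,q}F$ be the total fibre of the cube obtained from $F(X_{n,q})$ by collapsing subsets of the spheres. It is a retract of $F(X_{n,q})$, naturally in $F$. Put
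$$\partial_nF=\operatorname*{colim}_q\Sigma^{-n(q+1)}\operatorname{cr}_{n,q}F .$$

**Lemma 4.1.** *If $u$ induces an equivalence on $\partial_nF$ for every $n\ge1$, then $u$ is an equivalence.*

*Proof.* The functor $\mathcal L$ preserves filtered colimits and is $1$-analytic [G3, §4]. These properties pass to homotopy orbits, finite limits and smash products with $Hk$. So $F$ has them. Consequently $F(X)\simeq\lim_nP_nF(X)$ for $X\in\mathcal C$, where $P_nF$ is the Taylor tower at $B$ [G4, Theorem 1.13]. Also $P_0F=0$.

Recall that $P_nF=\operatorname{colim}_jT_n^jF$, where
$$T_nF(X)=\lim_{\emptyset\ne U\subset\{0,\dots,n\}}F(X*_BU).$$
A threefold fibrewise join with nonempty sets has simply connected fibres, so it lies in $\mathcal C$. Thus for $j\ge3$ the functors $T_n^jF$, and the maps between them, depend only on $F|_{\mathcal C}$. So $u$ induces an endomorphism of the Taylor tower on all of $\mathcal D$, compatible with $u$ on $\mathcal C$. It suffices to show that this is an equivalence on each layer.

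A map of $n$-homogeneous functors is an equivalence if it is so on the $n$-th cross effects at retractive spaces over $B$. The $n$-th cross effect of the $n$-th layer is the multilinearization of the $n$-th cross effect of $F$. For these facts see [G4, §§3–6] or [Lu, §6.1].

This multilinear functor preserves colimits in each variable. Retractive spaces over the connected space $B$ are generated under colimits by $B\vee S^0$. The value at $(B\vee S^0,\dots,B\vee S^0)$ is $\partial_nF$, and the lemma follows. ∎

**Lemma 4.2.** *Let $q\ge2$ be even and put $V=\operatorname{cr}_{n,q}(Hk\wedge\mathcal L)$. Then*
$$\kappa\colon\pi_j\operatorname{cr}_{n,q}F\to\pi_jV$$
*is injective for $j\le(n+1)q-2$.*

*Proof.* **Step 1: the homotopy of $V$.** The algebra of $k$-chains on $\Omega X_{n,q}$ is equivalent to the free product
$$R=k\Gamma*k\langle x_1,\dots,x_n\rangle,\qquad|x_i|=q,$$
with zero differential. We have $H_*(LX_{n,q};k)=HH_*(R)$, and the degree one operator $d$ given by the circle action is Connes' operator [G1].

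Grade $HH_*(R)$ by the weight $(a_1,\dots,a_n)$, where $a_i$ counts occurrences of $x_i$. Collapsing the $i$-th sphere sets $x_i=0$. So $\pi_*V$ is the sum of the weights with all $a_i\ge1$.

Let $U$ be the span of the $x_i$. There is an exact sequence of bimodules
$$0\to R\otimes U\otimes R\to R\otimes_{k\Gamma}R\to R\to0.$$
It exhibits $HH(R)$ as the cone of a map $R\otimes U\to HH(k\Gamma;R)$. In nonzero weights $R$ is a free $k\Gamma$-bimodule. Hence in nonzero weights $HH_*(R)$ is concentrated in Hochschild degrees $0$ and $1$. So below degree $(n+1)q$, only the weight $(1,\dots,1)$ contributes to $\pi_*V$, and it lies in degrees $nq$ and $nq+1$.

Let $\delta$ be the derivation of $R$ that multiplies by $a_1$. Since $q$ is even, we may treat $R$ as an ordinary algebra with a weight grading. The Cartan homotopy formula gives $L_\delta=de_\delta+e_\delta d$ on Hochschild homology [Lo, §4.1], where $e_\delta$ preserves weights. In weight $(1,\dots,1)$ we have $L_\delta=1$. Therefore
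$$d\colon\pi_{nq}V\xrightarrow{\ \cong\ }\pi_{nq+1}V.\tag{5}$$

**Step 2: the transfer.** The $d^2$ differential of the homotopy orbit spectral sequence is given by $d$. By (5), below degree $(n+1)q$ the homotopy of $V_{h\mathbb T}$ is concentrated in degree $nq$, where it equals $\pi_{nq}V$. Up to sign, $d$ is the projection to homotopy orbits followed by the transfer. So below degree $(n+1)q$, the map
$$\operatorname{trf}\colon\pi_*\Sigma V_{h\mathbb T}\to\pi_*V$$
is injective with image $\pi_{nq+1}V$. This proves the lemma for $p=0$.

**Step 3: odd $p$.** The identity $z\cdot\Delta_p\gamma=\Delta_p(z^p\cdot\gamma)$ gives $d\Delta_p=p\,\Delta_pd=0$ in mod $p$ homology. By (5), $\Delta_p=0$ on $\pi_{nq}V$. So the images of $\operatorname{trf}$ and $1-\Delta_p$ together span $\pi_*V$ below degree $(n+1)q$.

For $j\le(n+1)q-2$, the Mayer–Vietoris sequence now gives
$$\pi_j\operatorname{cr}_{n,q}F=\{(y,v)\in\pi_j\Sigma V_{h\mathbb T}\oplus\pi_jV:\operatorname{trf}y=(1-\Delta_p)v\}.$$
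The map $\kappa$ sends $(y,v)$ to $v$. It is injective because $\operatorname{trf}$ is. ∎

We finish the proof. Since $X_{n,q}\to B$ has a section, the relative terms are summands of the absolute ones. By (4) and Lemma 2.2, on $H_*(A^{\rm rel}(X_{n,q});k)$ we have
$$\kappa\psi=\tfrac12(\operatorname{tr}+\rho_w\operatorname{tr}\tau_w)=\operatorname{tr}=\kappa\phi.$$
So $\kappa u=\kappa$. By Lemma 4.2, $u$ is the identity on $\pi_j\operatorname{cr}_{n,q}F$ for even $q$ and $j\le(n+1)q-2$.

For fixed $m$ and $n$, we have $m+n(q+1)\le(n+1)q-2$ once $q$ is large. Hence $u$ is the identity on $\pi_m\partial_nF$. Lemma 4.1 completes the proof. ∎

## 5. Proof of Theorem A

Here $B=*$. All the homotopy groups involved are finitely generated, by [Dw] in the case of $A(M)$. So it suffices to compare eigenspaces after tensoring with $\mathbb Z_p$, for each odd $p$. We may then cancel common direct summands.

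### Part 1

We run the splitting argument of [BCCGHM] equivariantly. Evaluation at $1\in\mathbb T$ is invariant under both $T$ and $\Delta_p$, and these two maps commute. So there is a $\rho$-equivariant square
$$\begin{array}{ccc}\mathcal L^{\rm rel}(M)&\xrightarrow{\ 1-\Delta_p\ }&\mathcal L^{\rm rel}(M)\\ \downarrow{\scriptstyle\operatorname{ev}}&&\downarrow{\scriptstyle\operatorname{ev}}\\ \Sigma^\infty M&\xrightarrow{\quad0\quad}&\Sigma^\infty M,\end{array}$$
with trivial action on the bottom row. We claim that it is cartesian after $p$-completion.

The Hopf algebra $H_*(\Omega M;\mathbb F_p)$ is connected. In its convolution algebra write $\mathrm{id}=\mathbf 1+\nu$, where $\mathbf 1$ is the convolution unit. The $p^r$-th power map of $\Omega M$ induces
$$\mathrm{id}^{*p^r}=\mathbf 1+\nu^{*p^r},$$
which vanishes on reduced homology below degree $p^r$. The map $\Delta_p$ is a fibre map over $M$, and on fibres it is the $p$-th power. By the relative Serre spectral sequence, it is nilpotent on each group $H_j(LM,M;\mathbb F_p)$. So $1-\Delta_p$ is a $p$-adic equivalence on the fibre of $\operatorname{ev}$. This proves the claim.

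Pasting this square to the pullback defining $E_p^{\rm rel}$ gives
$$E_p^{\rm rel}(M)_p\simeq(\Sigma^\infty M\vee\Phi(M))_p,$$
with involution $1\vee\rho$.

On the other side, $\eta$ is equivariant and split injective. Averaging a retraction gives an equivariant splitting
$$\pi_nA^{\rm rel}(M)_p\cong\pi_n(\Sigma^\infty M)_p\oplus\pi_n\operatorname{Wh}^{\rm rel}(M)_p.$$
Apply Theorem C(2) and cancel $\pi_n(\Sigma^\infty M)_p$. We get $\pi_n\operatorname{Wh}^{\rm rel}(M)_p\cong\pi_n\Phi(M)_p$, with $\tau$ corresponding to $\rho$. The base point splits off $\operatorname{Wh}(*)$ equivariantly, so Theorem C(1) gives the first assertion.

For the second, $\rho$ acts trivially on $\Sigma^\infty M$. So the $(+1)$-eigenspace of $-\rho$ on $\pi_{i+2}\Phi(M)[\frac12]$ is the $T$-invariant part of $\pi^s_{i+1}(LM_{h\mathbb T}/B\mathbb T)[\frac12]$. This is $\pi^s_{i+1}(LM_{hO(2)}/BO(2))[\frac12]$. ∎

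### Part 2

In this proof all spectra are $p$-completed. Put
$$Y=TC(\mathbb S)\simeq E_p(*)=\mathbb S\vee\Sigma\mathbb{CP}^\infty_{-1}.$$
By [HM] and [Du], the trace identifies $K(\mathbb Z_p)$ and $K(\mathbb S_p)$ with the connective covers of $TC(\mathbb Z)$ and $Y$. So [BM, Theorem 1.1] gives exact sequences
$$0\to\pi_nK(\mathbb S)\to\pi_nK(\mathbb S_p)\oplus\pi_nK(\mathbb Z)\to\pi_nK(\mathbb Z_p)\to0.\tag{6}$$
The maps come from maps of commutative rings, so they commute with the duality $\tau$.

**The discrete rings.** Let $n\ge2$ equal $2j-1$ or $2j-2$. Then $\tau=(-1)^j$ on $\pi_nK(\mathbb Z)$ and on $\pi_nK(\mathbb Z_p)$. This is the standard computation of the Adams operation of degree $-1$, which we recall.

By localization and the Quillen–Lichtenbaum theorem [We, Chapter VI], these groups are the étale $K$-groups of $\mathbb Z[1/p]$ and $\mathbb Q_p$. The descent spectral sequence identifies them with $H^{2j-n}_{\text{ét}}(-;\mathbb Z_p(j))$. Duality is multiplicative and inverts units, so it negates the Bott class. Hence it acts on $\mathbb Z_p(j)$ by $(-1)^j$. The formula also holds for $n=1$, $j=1$, where $\tau$ is inversion of units.

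**Extending $\tau$ to $Y$.** Suspension spectra are harmonic [HR], and $H\mathbb F_p$ is acyclic for all Morava $K$-theories of finite height. The spectrum $Y$ is the completion of a spectrum built from $\mathbb S$ and $\Sigma^\infty_+B\mathbb T$ by finitely many cofibre sequences. So the mapping spectrum from $H\mathbb F_p$ to $Y$ vanishes. By completeness, so does the mapping spectrum from $H\mathbb Z_p$.

The cofibre of $K(\mathbb S_p)\to Y$ is $\Sigma^{-1}H\mathbb Z_p$. Hence $\tau$ extends to a self-map $\tau'$ of $Y$.

**Comparing $\tau'$ and $\rho$.** The $p$-adic homology of $Y$ is $\mathbb Z_p$ in degree $0$ and in degrees $2j-1$ for $j\ge0$. It vanishes otherwise. The involution $\rho$ acts by $1$ in degree $0$ and by $(-1)^j$ in degree $2j-1$.

The map $K(\mathbb S_p)\to K(\mathbb Z_p)$ has the same fibre as $K(\mathbb S)\to K(\mathbb Z)$, so it is a rational equivalence. By the computation for $\mathbb Z_p$, the maps $\tau'$ and $\rho$ therefore agree on rational homotopy in degrees $\ge0$. The homology is torsion-free, so they agree on mod $p$ cohomology in those degrees. They also agree in degree $-1$, because $P^1\colon H^{-1}(Y;\mathbb F_p)\to H^{2p-3}(Y;\mathbb F_p)$ is an isomorphism.

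Thus $1+\rho\tau'$ acts by $2$ on mod $p$ cohomology and is an equivalence. On $\pi_nY$ for $n\ge0$ it intertwines $\tau$ with $\rho$.

**Conclusion.** Take $n=i+2$, so that $(-1)^j=\epsilon$. The $(-\epsilon)$-eigenspaces of the two discrete terms in (6) vanish. Therefore
$$\pi_nK(\mathbb S)^{\tau=-\epsilon}\cong\big(\pi_n\mathbb S\oplus\pi_n\Sigma\mathbb{CP}^\infty_{-1}\big)^{\rho=-\epsilon}.$$
Cancel $\pi_n\mathbb S$ if $\epsilon=-1$, and apply Theorem C(1). ∎

**Example.** Below degree $2p^2-2p-2$, the $p$-local stable stems vanish outside degree $0$ and degrees congruent to $3$ mod $4$. The Atiyah–Hirzebruch spectral sequence then shows that $\rho=\epsilon$ on $\pi_{i+2}(\Sigma\mathbb{CP}^\infty_{-1})_{(p)}$ for $i<2p^2-2p-5$. So in this range
$$\iota^S=(-1)^{\lfloor i/2\rfloor+1}\quad\text{on }\pi_i\mathscr P(*)_{(p)}.$$
For $p\ge5$, Rognes [Ro] found the first $p$-torsion, $\mathbb Z/p\subset\pi_{4p-4}\mathscr P(*)$. It lies in the $(-1)$-eigenspace.

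## 6. Proof of Theorem B

In this section everything is rationalized. By Theorem C(1), we must compute $-\tau_w$ on $\pi_n\operatorname{Wh}(M)$ for $n\ge2$. We use the fibre sequence
$$\operatorname{Wh}^{\rm rel}(M)\to\operatorname{Wh}(M)\to\operatorname{Wh}(B),\tag{7}$$
on which $\tau_w$ acts by Lemma 2.1.

**Step 1: the fibre.** Theorem C(2) gives an isomorphism $\psi\colon\pi_nA^{\rm rel}(M)\to\mathcal H_n$ carrying $\tau_w$ to $\rho_w=-T_w$. Evaluation is invariant under reversal, and $e$ only involves components with $w=1$. So $e\rho_w=e$. By Lemma 2.1,
$$e\psi\eta=\tfrac12(e\phi\eta+e\rho_w\phi\tau_w\eta)=e\phi\eta.$$
This is an automorphism of $H_{n+1}(B,M)$, because $\operatorname{tr}\circ\eta$ is the inclusion of constant loops. So $e$ is onto, and
$$\pi_n\operatorname{Wh}^{\rm rel}(M)\cong\ker e,$$
with $-\tau_w$ corresponding to $T_w$.

**Step 2: the boundary maps of (7) vanish.** Write $Z=Z_\Gamma C$. By its construction [Lü], the map (2) on the term $(C,t)$ is $y\otimes x\mapsto\eta(y)\cdot x$, where the product is
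$$K_{n-t}(\mathbb Z[Z])\otimes K_t(\mathbb ZC)\to K_n(\mathbb Z[Z\times C])\to K_n(\mathbb Z\Gamma).$$
Equivalently, it is induced by the assembly map $BZ_+\wedge K(\mathbb ZC)\to K(\mathbb Z\Gamma)$ in nonconnective $K$-theory. The transformation $\operatorname{ch}$ extends to nonconnective $K$-theory and commutes with assembly.

The algebra $\mathbb QC$ is separable, so $HC^-_t(\mathbb QC)=0$ for $t>0$ and for $t=-1$. Hence $\operatorname{ch}$ vanishes on the image of $W_n$.

By Swan's theorem, $K_0(\mathbb ZC)$ is rationally generated by the free module. So the only nonzero term of (2) with $t=0$ has $C=1$, and it is $\eta H_n(B)$. Thus (FJ) gives
$$\pi_nA(B)=\eta H_n(B)\oplus W_n,\qquad\pi_n\operatorname{Wh}(B)\cong W_n.$$

By (T$_0$), the boundary map $\pi_nA(B)\to\pi_{n-1}A^{\rm rel}(M)$ factors through $\operatorname{ch}$. So every element of $W_n$ lifts to $\pi_nA(M)$. Hence $\pi_n\operatorname{Wh}(M)\to\pi_n\operatorname{Wh}(B)$ is onto, and (7) gives short exact sequences.

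**Step 3: the involution on $W_n$.** Twisted duality commutes with external products and with induction, and it fixes $\eta(y)$ by Lemma 2.1. So it acts on the term $(C,t)$ by $1\otimes\tau_w$.

On $K_t(\mathbb ZC)$ we have $\tau_w=\omega\tau$, where $\omega$ is tensoring with the sign module $\mathbb Z^w$. If $w(C)=1$, then $\omega=1$. Otherwise let $C'=\ker(w|_C)$. The exact sequence
$$0\to\mathbb Z^w\to\mathbb Z[C/C']\to\mathbb Z\to0$$
shows that $1+\omega$ is the action of the Burnside ring element $[C/C']$. This element annihilates $\Theta_C$. In both cases, therefore, $\omega=w(C)$ on the image of $\Theta_C$.

It remains to compute the untwisted $\tau$ on $K_t(\mathbb ZC)$.

For $t\ge1$ we have $\tau=-1$, by the following classical argument (compare [FH, Ja]). The group $K_t(\mathbb ZC)$ agrees rationally with $K_t$ of the maximal order. By the theorems of Dirichlet and Borel [Bo], it vanishes for even $t$. For odd $t$ it is detected by the regulators $K_t(\mathbb ZC)\to K_t(\mathbb C)\to\mathbb R$ attached to the characters of $C$.

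A character carries $\tau$ to the map induced by the Cartan involution $g\mapsto(g^*)^{-1}$ of $GL_N(\mathbb C)$. The regulator class lies in the continuous cohomology $(\Lambda^t\mathfrak p^*)^{U(N)}$, where $\mathfrak p$ is the space of Hermitian matrices. The Cartan involution acts there by $(-1)^t=-1$.

For $t=-1$, the boundary map of the arithmetic square presents $K_{-1}(\mathbb ZC)$ as a quotient of $\bigoplus_\ell K_0(\mathbb Q_\ell C)$, with $\ell$ running over the primes dividing $|C|$ [Ca]. Both $\tau$ and $\operatorname{inv}_*$ act on this square. They agree on $K_0(\mathbb Q_\ell C)$, since dualizing a representation composes its character with inversion. So $\tau=\operatorname{inv}_*$ on $K_{-1}(\mathbb ZC)$.

Thus $-\tau_w$ acts on $W_n$ by (3). Together with Steps 1 and 2, this proves Theorem B. ∎
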